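\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Ric{Ric}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal inequalities between the Blaschke \\ and the Hilbert distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A proper convex domain in $\mathbb RP^n$ carries the Hilbert distance $d^H$ and the Blaschke distance $d^B$. Hildebrand deduced $n^{-1/2}d^H \leq d^B \leq n^{1/2}d^H$ from a bound on the cubic form. Using the full Monge-Amp\`ere equation, we show that the optimal constant in this two-sided comparison is $\sqrt{(n+1)/2}$. For every dimension and every value of $d^H$ we find the optimal lower bounds on the Blaschke distance and on the Blaschke length of a line segment, and all domains which attain them. The least constant in $d^B \leq C_nd^H$ is shown to be $\frac{2}{\pi}\sqrt{n+1} + O(n^{-1/2})$. In the plane it equals $2^{1/4}$, and the square is extremal.
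\end{abstract}

Keywords: Hilbert distance, Blaschke metric, affine hypersphere, canonical barrier, maximum principle

MSC 2020: 53A15, 52A38, 35J96

\section{Introduction}

Let $\Omega \subset \mathbb RP^n$, $n \geq 2$, be a proper convex domain and $K_\Omega \subset \mathbb R^{n+1}$ the open convex cone over it. The \emph{Hilbert distance} $d^H(a,b)$ is half the logarithm of the cross-ratio formed by $a,b$ and the two end-points of the chord through them. It is the length metric of a Finsler norm.

A second projectively invariant distance comes from the hyperbolic affine hypersphere of mean curvature $-1$ which is asymptotic to $\partial K_\Omega$. Its affine fundamental form is the \emph{Blaschke metric} $h$ on $\Omega$. We write $d^B(a,b)$ for the geodesic distance of $h$, and $l^B(a,b)$ for the $h$-length of the line segment between $a$ and $b$.

Benoist and Hulin \cite{BH} showed by compactness that $K_n^{-1}d^H \leq d^B \leq K_nd^H$ for some constant $K_n$, and Tholozan \cite{Tho} proved $d^B < d^H + 1$. Hildebrand \cite{Hil} found the optimal inequalities between $d^H$ and the length of a segment in the class of all centro-affine lifts of $\Omega$ with a given bound on the cubic form. For the Blaschke metric he obtained, among other estimates,
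\begin{gather}
\frac{1}{\sqrt n}\,d^H \leq d^B \leq \sqrt n\,d^H, \label{old1} \\
l^B > \frac{2\sqrt n}{n+1}\log\frac{(n+1)\exp(d^H) + n - 1}{2n}, \label{old2} \\
l^B < d^H + \log 2 - \log\frac{\sqrt n+1}{\sqrt n-1} + \frac{2\sqrt n}{n+1}\log\frac{2n}{n-1}. \label{old3}
\end{gather}
We know of no later improvement. The abstract of \cite{Hil} extends the claim of optimality to the Blaschke metric, but the extremal curves constructed there need not be sections of affine spheres. In fact each of \eqref{old1}--\eqref{old3} can be improved in every dimension $n \geq 2$.

Say that $\Omega$ \emph{splits off a segment} if $K_\Omega$ is linearly isomorphic to $\mathbb R_+^2 \times K'$ for some cone $K'$. The simplex is an example.

\begin{theorem} \label{thm:geodesic}
For every proper convex domain $\Omega \subset \mathbb RP^n$ and all $a,b \in \Omega$,
\[ \sqrt{\frac{2}{n+1}}\,d^H(a,b) \leq d^B(a,b) \leq l^B(a,b) \leq \sqrt{\frac{n+1}{2}}\,d^H(a,b). \]
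The first inequality is an equality for some $a \neq b$ if and only if $\Omega$ splits off a segment, and then equality occurs at every value of $d^H$. In particular, the optimal Benoist-Hulin constant is $K_n = \sqrt{(n+1)/2}$.
\end{theorem}

The same domains minimize the length of line segments.

\begin{theorem} \label{thm:segment}
For every proper convex domain $\Omega \subset \mathbb RP^n$ and all $a,b \in \Omega$,
\[ l^B(a,b) \geq \frac{2\sqrt2}{n+1}\int_0^{d^H(a,b)/2}\sqrt{n+1+(n-1)\tanh^2t}\;dt. \]
Equality holds for some $a \neq b$ if and only if $\Omega$ splits off a segment, and then equality occurs at every value of $d^H$.
\end{theorem}

Since this bound is attained and \eqref{old2} is strict, it exceeds \eqref{old2} whenever $a \neq b$.

We turn to upper bounds. Let $C_n$ be the least constant such that $d^B \leq C_nd^H$ on all proper convex domains in $\mathbb RP^n$. It is the supremum of the ratio of the two norms, and so it is also the least constant in $l^B \leq C_nd^H$.

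\begin{theorem} \label{thm:upper}
There is an absolute constant $c$ such that for all $n \geq 2$
\[ \frac{4}{\pi^2}(n+1) \leq C_n^2 \leq \frac{4}{\pi^2}(n+1) + c. \]
Hence $C_n = \frac2\pi\sqrt{n+1} + O(n^{-1/2})$.
\end{theorem}

In the plane the constant can be found exactly. Let $y_\square(t)$ be the Blaschke speed along a diagonal of the square, parameterized by signed Hilbert distance $t$ from the centre. Put $d_0 = 2\max\{t : 2y_\square(t) \geq 2^{1/4} + 2^{-1/4}\}$. This number is positive and finite by Lemma \ref{lem:square} below.

\begin{theorem} \label{thm:plane}
We have $C_2 = 2^{1/4}$. Thus on every proper convex domain $\Omega \subset \mathbb RP^2$
\[ \sqrt{2/3}\;d^H \leq d^B \leq 2^{1/4}d^H, \]
and both constants are optimal. The ratio of the norms attains the value $2^{1/4}$ if and only if $\Omega$ is a quadrilateral. Moreover, if $T = d^H(a,b) \leq d_0$, then
\[ d^B(a,b) \leq l^B(a,b) \leq \int_{-T/2}^{T/2}y_\square(t)\,dt, \]
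with equality throughout for a centred segment on a diagonal of the square.
\end{theorem}

Our estimates also give a modest gain in \eqref{old3}.

\begin{corollary} \label{cor:additive}
On every proper convex domain in $\mathbb RP^n$ we have $l^B \leq d^H + c_n$, where $c_n$ is given by \eqref{cn} and is strictly smaller than the additive constant in \eqref{old3}.
\end{corollary}

We do not determine the exact value of $C_n$ for $n \geq 3$, and we do not claim that $c_n$ is optimal.

\medskip

The description of the metric along a chord is taken from \cite{Tho}, and its treatment as a control problem with state constraints from \cite{Hil}. Bochner identities for affine spheres go back to Calabi \cite{Cal} and Cheng and Yau \cite{CY86}; see Fox \cite{Fox} for the setting used here. Tamburelli \cite{Tam} recently obtained a splitting of the cone from a different equality case, namely a null direction of the Ricci tensor on a divisible domain. The nodal argument behind Theorem \ref{thm:plane} is in the spirit of the comparison of minimal graphs with Scherk's surface by Finn and Osserman \cite{FO}.

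Section \ref{sec:strategy} explains the method and collects the facts we quote. Theorem \ref{thm:geodesic} is proven in Section \ref{sec:geodesic}, and Theorem \ref{thm:segment} and Corollary \ref{cor:additive} in Section \ref{sec:segment}. Sections \ref{sec:upper} and \ref{sec:plane} contain the proofs of Theorems \ref{thm:upper} and \ref{thm:plane}.

\section{Proof strategy: Gram matrices} \label{sec:strategy}

A chord is determined by two end-points, with a supporting hyperplane at each. We shall therefore study \emph{pairs} of positive linear forms on the cone, and apply the maximum principle to the Gram matrix of their logarithmic gradients.

Put $N = n+1$ and $K = K_\Omega$. We use the following known facts.

\begin{itemize}
\item[(A)] \cite{CY77,CY86,Fox,Hil14} There is a unique function $F: K \to \mathbb R$, the \emph{canonical barrier}, such that $g = F''$ is a complete Riemannian metric, $\log\det F'' = 2F$, and $F \to +\infty$ at $\partial K$. It is real analytic, satisfies $F(\lambda p) = F(p) - N\log\lambda$, and changes by a constant under linear changes of coordinates. The Blaschke metric is $h = N^{-1}g|_\Sigma$ on the affine sphere $\Sigma = \{F = 0\}$, and $(K,g)$ is the Riemannian product of a line and $(\Sigma,Nh)$.
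\item[(B)] \cite{Cal} The Ricci curvature of $h$, and hence of $g$, is nonpositive.
\item[(C)] \cite{Fox,Hil14} Up to a constant, $q \mapsto \sup_p(-q(p) - F(p))$ is the canonical barrier of the dual cone $K^*$. In particular, $p \mapsto -F'(p)$ is an isometry from $K$ onto $K^*$.
\item[(D)] The projective group acts cocompactly on the space of pointed proper convex domains with the Hausdorff topology \cite{Ben}. The affine sphere and its derivatives of every order depend continuously on the pointed domain \cite[Section 3]{BH}.
\end{itemize}

Scalar products, norms, $\nabla$ and $\Delta$ refer to $g$, and operators carry the Hilbert-Schmidt norm. Let $Z$ be the position vector field, so that $\la Z,\cdot\ra = -F'$ and $|Z|^2 = N$. Put $A = -\frac12F'''$, and let $A(v)$ be the symmetric operator $A(v,\cdot,\cdot)$. The flat connection is $\nabla + A$, and the curvature tensor of $g$ is $-[A(v),A(v')]$. Homogeneity and the differentiated equation give $A(Z) = \mathrm{Id}$ and $\tr A(v) = \la Z,v\ra$. Therefore
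\begin{equation} \label{ricci}
\Ric(v,v') = \la A(v),A(v')\ra - \la v,v'\ra, \qquad |A(v)| \leq |v|,
\end{equation}
where the inequality is (B).

Let $\ell_1,\ell_2$ be linear forms which are positive on $K$. Define
\[ P_i = \nabla\log\ell_i, \qquad H_i = \nabla^2\log\ell_i = A(P_i) - P_i \otimes P_i, \qquad G_{ij} = \la P_i,P_j\ra. \]
Then $\la Z,P_i\ra = 1$, $\nabla G_{ij} = H_iP_j + H_jP_i$, and by the symmetry of $A$
\begin{equation} \label{sym}
H_iP_j - H_jP_i = G_{ij}(P_j - P_i).
\end{equation}
We write $G(\xi,\eta) = \sum G_{ij}\xi_i\eta_j$ for $\xi,\eta \in \mathbb R^2$, and likewise for other $2 \times 2$ matrices.

\begin{lemma} \label{lem:bochner}
We have $\frac12\Delta G_{ij} = 2\la H_i,H_j\ra + Q_{ij}$, where
\[ Q_{ij} = G_{ij}(G_{ii} + G_{jj} - G_{ij} - 1). \]
\end{lemma}

\begin{proof}
Since $\Delta\log\ell_i = 1 - G_{ii}$, Bochner's formula and \eqref{ricci} give
\[ \tfrac12\Delta G_{ij} = \la H_i,H_j\ra + \la A(P_i),A(P_j)\ra - G_{ij} - H_i(P_i,P_j) - H_j(P_i,P_j). \]
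Here $\la A(P_i),A(P_j)\ra = \la H_i,H_j\ra + H_i(P_j,P_j) + H_j(P_i,P_i) + G_{ij}^2$. By \eqref{sym} we have $H_i(P_j,P_j) - H_j(P_i,P_j) = G_{ij}(G_{jj} - G_{ij})$, and similarly with $i,j$ exchanged. Adding up yields the claim.
\end{proof}

For fixed $n$, let $\mathcal G$ be the set of matrices $G(p)$ obtained from all choices of $K$, $p \in K$ and $\ell_1,\ell_2$. Normalizing $\ell_i(p) = 1$ and applying (D), we see that \emph{$\mathcal G$ is compact}. A continuous function on $\mathcal G$ thus attains its maximum at an interior point of some cone, where Lemma \ref{lem:bochner} applies.

Applying the construction to $K^*$ and using (C), we obtain moreover that
\begin{equation} \label{dual}
\text{the Gram matrix of } \frac{w_1}{\la Z,w_1\ra},\ \frac{w_2}{\la Z,w_2\ra} \text{ lies in } \mathcal G \quad \text{for all } w_1,w_2 \in \overline K\setminus\{0\}.
\end{equation}

Finally, consider a chord of $\Omega$ with end-points represented by $u_1,u_2 \in \partial K$. As in \cite{Tho,Hil}, lift it to $\Sigma$ by
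\[ f(t) = w_1 + w_2, \qquad w_1 = e^{\alpha(t)+t}u_1, \quad w_2 = e^{\alpha(t)-t}u_2. \]
Then $N\alpha(t) = F(e^tu_1 + e^{-t}u_2)$, and $t$ is Hilbert arc length. Put $x = \dot\alpha$ and $y = h(\dot f,\dot f)^{1/2}$. Thus $y$ is the ratio of the Blaschke norm to the Hilbert norm, and $l^B = \int y\,dt$. We have $\dot f = (1+x)w_1 - (1-x)w_2$ and $\ddot f = (\dot x + 1 - x^2)f + 2x\dot f$. The identity $F'[\dot f] = 0$ and its derivative give
\begin{equation} \label{chord}
\la Z,w_1\ra = \tfrac N2(1-x), \qquad \la Z,w_2\ra = \tfrac N2(1+x), \qquad \dot x = y^2 + x^2 - 1.
\end{equation}
In particular $|x| < 1$.

\section{Proof of Theorem \ref{thm:geodesic}} \label{sec:geodesic}

The following inequality is the main tool. Its case $\kappa = 0$ says that the unit ball of $g$ around a point lies in $\overline K$, which is known from the self-concordance of $F$ \cite{Fox,Hil14}.

\begin{lemma} \label{lem:main}
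For all $\lambda,\kappa \geq 0$ we have $|\lambda P_1 - \kappa P_2|^2 \leq \lambda^2 + \kappa^2$. If $|P_1 - P_2|^2 = 2$ at some point, then $\Omega$ splits off a segment.
\end{lemma}

\begin{proof}
Let $\rho > 0$ be the maximum of $G(\xi,\xi)$ over $G \in \mathcal G$ and over unit vectors $\xi = (\lambda,-\kappa)$ with $\lambda,\kappa \geq 0$. Consider any maximizer, realized at a point $p$ of a cone $K$. If $\lambda\kappa = 0$, then $\rho^2 - \rho \leq 0$ by the identity
\begin{equation} \label{diagonal}
\tfrac12\Delta G_{ii} = 2|H_i|^2 + G_{ii}(G_{ii} - 1).
\end{equation}

Let $\lambda\kappa > 0$. Then $G\xi = \rho\xi$ at $p$. Put $\eta = (\kappa,\lambda)$, $c = G_{12}(p)$, and
\[ D = \lambda P_1 - \kappa P_2, \qquad E = \kappa P_1 + \lambda P_2, \qquad H = \lambda H_1 - \kappa H_2. \]
At $p$ we have $|D|^2 = \rho$ and $HD = \frac12\nabla|D|^2 = 0$. By \eqref{sym} we have $\nabla G(\xi,\eta) = 2HE + c(P_1 - P_2)$, and hence
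\[ \la\nabla G(\xi,\eta),D\ra = c\rho(\lambda+\kappa). \]
Expanding $Q$ gives
\[ Q(\xi,\xi) = |G\xi|^2 - \rho - (\lambda-\kappa)^2c^2 = \rho^2 - \rho - (\lambda-\kappa)^2c^2. \]

Choose a smooth function $\theta$ with $\theta(p) = 0$ and $\nabla\theta(p) = \rho^{-1}c(\lambda+\kappa)D$. The function $\Psi = G(\xi+\theta\eta,\xi+\theta\eta) - \rho(1+\theta^2)$ is nonpositive near $p$ and vanishes at $p$. Since $G(\xi,\eta) = 0$ at $p$ and $G(\eta,\eta) \geq 0$, we get
\begin{equation} \label{key}
\begin{aligned}
0 \geq \tfrac12\Delta\Psi &\geq Q(\xi,\xi) + 2\la\nabla\theta,\nabla G(\xi,\eta)\ra - \rho|\nabla\theta|^2 \\
&= Q(\xi,\xi) + (\lambda+\kappa)^2c^2 = \rho^2 - \rho + 4\lambda\kappa c^2.
\end{aligned}
\end{equation}
Thus $\rho \leq 1$ in both cases.

Suppose now that $|P_1 - P_2|^2 = 2$ at $p$. Then $\lambda = \kappa = 1/\sqrt2$ gives a maximizer, so $c = 0$ by \eqref{key}, and $G(p)$ is the identity matrix. The strong maximum principle applied to \eqref{diagonal} yields $G_{ii} \equiv 1$ and $H_i \equiv 0$. The flat derivative of $P_i$ in the direction $v$ is then $A(P_i)v = \la P_i,v\ra P_i$. Hence $P_i = \ell_i\,b_i$ with constant vectors $b_i$, and evaluation at $p$ shows that $\ell_1,\ell_2$ are dual to $b_1,b_2$.

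Decompose $\mathbb R^N = \mathbb Rb_1 \oplus \mathbb Rb_2 \oplus (\ker\ell_1 \cap \ker\ell_2)$. The unit vector field $P_i$ is complete on $K$, and its flow rescales the $i$-th summand and fixes the others. Therefore $K = \mathbb R_+^2 \times K'$.
\end{proof}

We now translate the lemma into state constraints on $(x,y)$. Put
\[ x_* = \frac{N-2}{N}, \qquad y_-(x) = \sqrt{\frac2N + \frac{2x^2}{N-2}}, \qquad y_+(x) = \frac{1-x^2}{y_-(x)}. \]

\begin{lemma} \label{lem:state}
Along every chord $|x| \leq x_*$ and $y_-(x) \leq y \leq y_+(x)$. Further, $y_+(x) \leq \sqrt n(1-|x|)$, with strict inequality for $|x| < x_*$. If $y = \sqrt{2/N}$ at some point, then $\Omega$ splits off a segment.
\end{lemma}

\begin{proof}
Choose supporting forms with $\ell_1(u_2) = \ell_2(u_1) = 0$. For $\xi \in [-1,1]$ put
\[ v = \dot f + (\xi - x)f = (1+\xi)w_1 - (1-\xi)w_2. \]
Then $|v|^2 = N(y^2 + (\xi-x)^2)$, $\la P_1,v\ra = 1+\xi$ and $\la P_2,v\ra = -(1-\xi)$. Lemma \ref{lem:main} with $\lambda = 1+\xi$, $\kappa = 1-\xi$ and the Cauchy-Schwarz inequality give $|v|^2 \geq 2(1+\xi^2)$. Applied to the pair \eqref{dual}, the same lemma gives
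\[ |v|^2 \leq (1+\xi)^2\la Z,w_1\ra^2 + (1-\xi)^2\la Z,w_2\ra^2. \]
By \eqref{chord} these two bounds read
\[ \frac2N(1+\xi^2) - (\xi-x)^2 \leq y^2 \leq \frac N2(1-\xi x)^2 + \frac{N-2}{2}(\xi-x)^2. \]

Taking $\xi = \pm1$ with the sign of $x$, we obtain $4 \leq N^2(1-|x|)^2$, that is, $|x| \leq x_*$. The choice $\xi = x/x_*$ turns the left-hand side into $y_-^2$. The right-hand side has its minimum $y_+^2$ at $\xi = 2nx/(N-2+Nx^2)$. This point lies in $[-1,1]$, and in the interior if $|x| < x_*$. At $\xi = \pm1$ the right-hand side equals $n(1 \mp x)^2$, which gives the second assertion.

If $y^2 = 2/N$, then $2 = \la P_1 - P_2,\dot f\ra \leq \sqrt2\,|P_1 - P_2|$, and the equality case of Lemma \ref{lem:main} applies.
\end{proof}

Lemma \ref{lem:state} shows that the ratio of the two norms lies in $[\sqrt{2/N},\sqrt{N/2}]$ on every tangent vector. Integration along a minimizing Blaschke geodesic gives the first inequality of Theorem \ref{thm:geodesic}, and integration along the segment gives the last one. Equality in the first for some $a \neq b$ forces $y = \sqrt{2/N}$ somewhere, so that $\Omega$ splits off a segment.

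Conversely, let $K = \mathbb R_+^2 \times K'$. By uniqueness, $F$ is the sum of $-\log(p_1p_2)$ and the canonical barrier of $K'$. For suitable $p' \in K'$ the curve $(e^t,e^{-t},p')$ lies on $\Sigma$, and its Blaschke speed is $\sqrt{2/N}$. The Hilbert distance between its points with parameters $0$ and $T$ is at least $T$, the increment of $\frac12\log(p_1/p_2)$. For these points
\[ d^B \leq \sqrt{2/N}\,T \leq \sqrt{2/N}\,d^H \leq d^B, \]
so equality holds throughout. This proves Theorem \ref{thm:geodesic}.

\section{Proof of Theorem \ref{thm:segment} and Corollary \ref{cor:additive}} \label{sec:segment}

Consider a segment $t \in [t_i,t_f]$ of Hilbert length $T > 0$. For every constant $\lambda$ and every continuous function $\beta$, \eqref{chord} gives
\begin{equation} \label{calibration}
l^B = \lambda T + \int_{x(t_i)}^{x(t_f)}\beta(x)\,dx + \int_{t_i}^{t_f}\left[y - \lambda - \beta(x)(y^2+x^2-1)\right]dt.
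\end{equation}
We shall choose $\lambda,\beta$ such that the bracket has a fixed sign. This plays the role of the Bellman function in \cite{Hil}.

\begin{lemma} \label{lem:harmonic}
Let $y_* = y_-(x_*) = 2\sqrt n/N$. Then $y_*(y_-^{-1} + y_+^{-1}) \leq 2$ on $[-x_*,x_*]$.
\end{lemma}

\begin{proof}
The variable $\eta = y_-/y_*$ runs through $[\eta_0,1]$, where $\eta_0^2 = N/(2n)$. The left-hand side equals
\[ \frac1\eta + \frac{2\eta}{N - (N-2)\eta^2}, \]
which is convex in $\eta$. At $\eta = 1$ it equals $2$. At $\eta_0$ it equals $(1+2/N)/\eta_0$, and this is at most $2$ because $(N-2)^2(N+1) \geq 0$.
\end{proof}

Let us prove Theorem \ref{thm:segment}. Put $\xi = x_*\tanh(T/2)$ and $\lambda = y_-(\xi) < y_*$. Define
\[ \beta = \frac{\lambda - y_-}{1 - x^2 - y_-^2} = \frac{\lambda - y_-}{y_-(y_+ - y_-)} \quad \text{for } |x| < \xi, \qquad \beta = 0 \quad \text{otherwise}. \]
The denominator equals $(x_*^2 - x^2)/x_* > 0$, so $\beta$ is continuous and nonnegative.

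For $|x| \geq \xi$ the bracket in \eqref{calibration} is $y - \lambda \geq 0$. For $|x| < \xi$ it equals $(y - y_-)(1 - \beta(y + y_-))$. The second factor is positive, because $\beta(y_+ + y_-) < 1$ is equivalent to $\lambda(y_-^{-1} + y_+^{-1}) < 2$, which follows from Lemma \ref{lem:harmonic}. Hence
\begin{equation} \label{lower}
l^B \geq \lambda T - \int_{-\xi}^{\xi}\beta(x)\,dx.
\end{equation}
If equality holds, then $x$ passes through $0$, and $y = y_-(0) = \sqrt{2/N}$ there. By Lemma \ref{lem:state} the domain then splits off a segment.

Conversely, let $K = \mathbb R_+^2 \times K'$ and take $u_1 = (1,0,p')$, $u_2 = (0,1,p')$ with $p' \in K'$. Then $N\alpha = -(N-2)\log\cosh t + \mathrm{const}$. Hence $x = -x_*\tanh t$, and by \eqref{chord}
\[ y = y_-(x) = \frac{\sqrt2}{N}\sqrt{N + (N-2)\tanh^2t}. \]
On $[-T/2,T/2]$ this chord gives equality in \eqref{lower}. The right-hand side of \eqref{lower} therefore equals the integral in Theorem \ref{thm:segment}, and the theorem is proven.

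\medskip

For Corollary \ref{cor:additive} take $\lambda = 1$ and
\begin{equation} \label{cn}
\beta(x) = \sup_{1 < y \leq y_+(x)}\frac{y-1}{y^2+x^2-1}, \qquad c_n = \int_{-x_*}^{x_*}\beta(x)\,dx,
\end{equation}
with $\beta = 0$ where $y_+ \leq 1$. The quotient increases in $y$ up to $y = 1+|x|$ and then decreases. So $\beta$ is continuous and $0 \leq \beta \leq \frac12$. The bracket in \eqref{calibration} is nonpositive for $y > 1$ by definition, and for $y \leq 1$ because $\beta(1 - x^2 - y^2) \leq \frac12(1-y^2) \leq 1-y$. Thus $l^B \leq T + c_n$.

Replace $y_+$ in \eqref{cn} by $\mu(1-|x|)$, where $\mu = \sqrt n$. By Lemma \ref{lem:state} this strictly increases the integral. The new integrand equals $\frac{1}{2(1+|x|)}$ for $|x| \leq \frac{\mu-1}{\mu+1}$, it equals
\[ \frac{1}{2\eta} - \frac{(\mu-1)^2}{2((\mu^2+1)\eta - 2)} \qquad \text{for } \eta = 1-|x| \in \left[\frac1\mu,\frac{2}{\mu+1}\right], \]
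and it vanishes elsewhere. Its integral is $2\log\frac{2\mu}{\mu+1} + \left(\frac{2\mu}{\mu^2+1} - 1\right)\log\frac{2\mu^2}{\mu^2-1}$, which is the constant in \eqref{old3}. This proves the corollary.

\section{Proof of Theorem \ref{thm:upper}} \label{sec:upper}

We use new coordinates on Gram matrices. Put $D = P_1 - P_2$ and suppose $D \neq 0$. Define $\delta,z,\eps$ by
\[ \delta = |D|^2, \qquad R = \frac{1+z}{2}P_1 + \frac{1-z}{2}P_2, \qquad \la R,D\ra = 0, \qquad \eps = |R|^2. \]
Note that $\eps > 0$, because $\la Z,R\ra = 1$.

For the pair \eqref{dual} associated with a chord, \eqref{chord} gives $D = 2\dot f/(N(1-x^2))$ and $R = Z/N$. For this pair
\begin{equation} \label{dictionary}
z = -x, \qquad \eps = \frac1N, \qquad y^2 = \frac N4(1-x^2)^2\delta.
\end{equation}
We therefore need to improve the bound $\delta \leq 2$ when $\eps$ is small.

Put $k = (1-z^2)/4$, $s = \sqrt\delta$, $r = \sqrt\eps$, $v_1 = D/s$, $v_2 = R/r$, and
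\[ X = A(v_1) - r(v_1 \otimes v_2 + v_2 \otimes v_1) + zs\,v_1 \otimes v_1, \qquad Y = A(v_2) - r\,v_2 \otimes v_2. \]
Then
\begin{equation} \label{XY}
Yv_1 = Xv_2 + rv_1.
\end{equation}
We write $X_{ij} = X(v_i,v_j)$ and $Y_{ij} = Y(v_i,v_j)$. The subscript $\perp$ denotes restriction of bilinear forms to $v_1^\perp$.

\begin{lemma} \label{lem:formulas}
Where $D \neq 0$ we have
\begin{align*}
\nabla\log\delta &= 2Xv_1, & \tfrac12\Delta\log\delta &\geq 2|X|_\perp^2 + \tfrac{1+z^2}{2}\delta - 1, \\
\nabla z &= \left(2ks - \tfrac{2\eps}{s}\right)v_1 - \tfrac{4r}{s}Xv_2, & \tfrac12\Delta z &= \tfrac{4r}{s}\left(X_{11}X_{12} - \la X,Y\ra_\perp\right) + 2z\eps, \\
\nabla\eps &= 2\eps Yv_2, & \tfrac12\Delta\eps &= \eps\left(2|Y|_\perp^2 - 2X_{12}^2 + 2\eps - 1\right).
\end{align*}
\end{lemma}

\begin{proof}
Fix a point $p$. Define the constant vectors $\xi = (1,-1)$ and $\theta = \frac12(1+z(p),1-z(p))$. The function $\tau = G(\theta,\xi)$ vanishes at $p$, and near $p$
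\[ \delta = G(\xi,\xi), \qquad z = z(p) - 2\tau/\delta, \qquad \eps = G(\theta,\theta) - \tau^2/\delta. \]

From now on we compute at $p$. We have $P_1 = R + \frac{1-z}{2}D$ and $P_2 = R - \frac{1+z}{2}D$. Hence $c := G_{12} = \eps - k\delta$ and
\[ H_1 - H_2 = sX, \qquad J := \theta_1H_1 + \theta_2H_2 = rY - k\delta\,v_1 \otimes v_1. \]
By \eqref{XY} we have $Jv_1 = rXv_2 + cv_1$. Thus $\nabla\delta = 2\delta Xv_1$, $\nabla\tau = s(2rXv_2 + cv_1)$ and $\nabla G(\theta,\theta) = 2\eps Yv_2$. This gives the three gradients.

Next, $Q_{ii} = G_{ii}^2 - G_{ii}$ and $Q_{12} = c^2 - c + c\delta$, where $G_{11} = \eps + \frac{(1-z)^2}{4}\delta$ and $G_{22} = \eps + \frac{(1+z)^2}{4}\delta$. Substitution yields
\[ Q(\xi,\xi) = \tfrac{1+z^2}{2}\delta^2 - \delta, \qquad Q(\theta,\xi) = -z\eps\delta, \qquad Q(\theta,\theta) = 2\eps^2 - \eps - c^2. \]
Lemma \ref{lem:bochner} and the chain rule now give
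\begin{align*}
\tfrac12\Delta\log\delta &= 2|X|^2 - 2|Xv_1|^2 + \tfrac{1+z^2}{2}\delta - 1, \\
\tfrac12\Delta z &= -\tfrac4s\la J,X\ra + 2z\eps + \tfrac4s\la 2rXv_2 + cv_1,Xv_1\ra, \\
\tfrac12\Delta\eps &= 2|J|^2 + 2\eps^2 - \eps - c^2 - |2rXv_2 + cv_1|^2.
\end{align*}
It remains to insert the expression for $Jv_1$ and the identity $\la U,V\ra = \la U,V\ra_\perp + 2\la Uv_1,Vv_1\ra - U_{11}V_{11}$, valid for symmetric $U,V$.
\end{proof}

Our comparison function is modelled on the hyperbolic metric of a strip. Define
\[ \varphi(z) = 2\log\frac{4\cos(\pi z/2)}{\pi(1-z^2)} = 2\log\frac4\pi + 2\sum_{j \geq 1}\log\left(1 - \frac{z^2}{(2j+1)^2}\right). \]
This function is even, smooth and concave on $(-3,3)$. It satisfies
\begin{equation} \label{ode}
\varphi(1) = 0, \qquad \varphi'(1) = -1, \qquad \frac{1+z^2}{2} - 2k^2\varphi'' = e^{-\varphi}.
\end{equation}
In particular $\varphi \geq 0$ on $[-1,1]$. We shall also need the even function
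\[ S(z) = -2(\varphi')^2e^{-\varphi} - 2z\varphi' + 4k\varphi''. \]
By \eqref{ode} we have $S(1) = 0$ and $S'(1) = (4-2-2)\varphi''(1) = 0$. Hence $S = O(k^2)$ on $[-1,1]$.

\begin{lemma} \label{lem:refined}
There is an absolute constant $M$ such that $\log\delta \leq \varphi(z) + 3M\eps$ for every $G \in \mathcal G$ with $\delta > 0$ and $|z| \leq 1$.
\end{lemma}

\begin{proof}
For $|z| \leq 1$, Lemma \ref{lem:main} gives $\eps \leq 1$ and $\delta \leq 2$. Let $M \geq 1$ be large, and put
\[ \chi(z,\eps) = M\eps(2 - \eps^{1/4}) + \sqrt M\,\eps(1-z^2), \qquad \Theta = \log\delta - \varphi(z) - \chi. \]
Then $M\eps \leq \chi \leq 3M\eps$. It suffices to show $\Theta \leq 0$ on the compact set $\{G \in \mathcal G : \delta \geq 1,\ |z| \leq 1\}$.

Suppose that $\Theta$ has a positive maximum on this set. At the maximizer $\delta > 1$ and $M\eps < 1$. Also $|z| < 1$, since for $|z| = 1$ one of the $G_{ii} \leq 1$ equals $\eps + \delta$. So $\Theta$ has a local maximum at a point $p$ of some cone, and we compute at $p$. All implied constants below are independent of $M$ and $n$.

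By \eqref{ricci} we have $|X| = O(1)$ and $|Y| \leq 1+r$. Further,
\begin{gather*}
\chi_z = -2\sqrt M\eps z, \qquad \chi_{zz} = -2\sqrt M\eps, \qquad \chi_{z\eps} = -2\sqrt Mz, \\
0 \leq \chi_\eps \leq 3M, \qquad \chi_{\eps\eps} \leq 0, \qquad \chi - \eps\chi_\eps = \tfrac M4\eps^{5/4}.
\end{gather*}
Put
\[ W = \left(X + \frac{r\varphi'}{s}Y\right)_\perp, \qquad \omega = M\eps^{3/2} + \sqrt M\,\eps|W|. \]
Then $|X|_\perp \leq |W| + O(r)$. The $v_2$-component of the equation $\nabla\Theta = 0$ reads
\[ 2X_{12} = -\tfrac{4r}{s}(\varphi' + \chi_z)X_{22} + 2\eps\chi_\eps Y_{22}. \]
Hence $rX_{12} = O(\omega)$.

We estimate the terms of $\frac12\Delta\Theta$ by Lemma \ref{lem:formulas}:
\begin{align*}
-\tfrac12(\varphi' + \chi_z)\Delta z &= \tfrac{4r\varphi'}{s}\la X,Y\ra_\perp - 2z\varphi'\eps + O(\omega), \\
-\tfrac12(\varphi'' + \chi_{zz})|\nabla z|^2 &\geq -2k^2\delta\varphi'' + 4k\varphi''\eps + 4\sqrt M\,k^2\eps + O(\omega), \\
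-\tfrac12\chi_\eps\Delta\eps &\geq -\eps\chi_\eps + O(\omega), \\
-\chi_{z\eps}\la\nabla z,\nabla\eps\ra &= O(\omega), \\
-\tfrac12\chi_{\eps\eps}|\nabla\eps|^2 &\geq 0.
\end{align*}
In the second line we used $\varphi'' \leq 0$, $\delta > 1$ and
\[ |\nabla z|^2 \geq \la\nabla z,v_1\ra^2 \geq 4k^2\delta - 8k\eps - 16krX_{12}. \]
In the fourth line we used $Y_{12} = X_{22}$, which follows from \eqref{XY}.

Since $\Theta > 0$, we have $\delta > e^\varphi$ and $\delta e^{-\varphi} - 1 \geq \chi$. The first of these gives
\[ 2|X|_\perp^2 + \tfrac{4r\varphi'}{s}\la X,Y\ra_\perp = 2|W|^2 - \tfrac{2\eps(\varphi')^2}{\delta}|Y|_\perp^2 \geq 2|W|^2 - 2\eps(\varphi')^2e^{-\varphi} + O(\omega). \]
Adding all terms to the estimate of $\frac12\Delta\log\delta$ and using \eqref{ode}, we obtain
\[ 0 \geq \tfrac12\Delta\Theta \geq 2|W|^2 + \eps\left(S(z) + 4\sqrt M\,k^2\right) + \tfrac M4\eps^{5/4} + O(\omega). \]
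The term $2|W|^2$ absorbs $O(\sqrt M\eps|W|)$ at the cost of $O(M\eps^2)$. For large $M$ we have $S + 4\sqrt Mk^2 \geq 0$. What remains is $0 \geq M\eps^{5/4}\left(\frac14 - O(\eps^{1/4})\right)$. Since $\eps < 1/M$, this is false for large $M$.
\end{proof}

Lemma \ref{lem:refined} and \eqref{dictionary} show that along every chord
\[ y^2 \leq \frac{4N}{\pi^2}\,e^{3M/N}\cos^2\frac{\pi x}{2}. \]
For $N \geq M$ this gives $C_n^2 \leq 4N/\pi^2 + O(1)$, and for $N < M$ we use $C_n^2 \leq N/2$. This proves the upper bound in Theorem \ref{thm:upper}.

For the lower bound, let $K$ be the cone over the cube $(-1,1)^n$, with coordinates $(p_0,\eta)$, and put $\Phi(\eta) = F(1,\eta)$. By homogeneity the equation for $F$ becomes
\begin{equation} \label{chart}
N\det\left(\Phi'' - N^{-1}\Phi' \otimes \Phi'\right) = e^{2\Phi},
\end{equation}
where the matrix is positive definite. In particular $e^{2\Phi} \leq N\det\Phi''$.

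For $\nu > \pi/2$, the function $\tilde\Phi = \frac12\log(N\nu^{2n}) - \sum_j\log\cos(\nu\eta_j)$ solves $N\det\tilde\Phi'' = e^{2\tilde\Phi}$ on a smaller cube and blows up at its boundary. At a maximum of $\Phi - \tilde\Phi$ we have $\Phi'' \leq \tilde\Phi''$, and hence $\Phi \leq \tilde\Phi$. By symmetry, $\Phi'(0) = 0$ and $\Phi''(0) = \gamma\,\mathrm{Id}$ for some $\gamma > 0$. Thus $N\gamma^n = e^{2\Phi(0)} \leq N\nu^{2n}$, and letting $\nu \to \pi/2$ gives $\gamma \leq \pi^2/4$.

At the centre, the forms $p_0 \pm \eta_1$ have $z = 0$ and $\delta = 4/\gamma$. They are the end-points of a chord of the dual domain, the cross-polytope, through its centre. By (C) and \eqref{dictionary}, this chord has $y^2 = N/\gamma \geq 4N/\pi^2$ at the centre. Theorem \ref{thm:upper} is proven.

\section{Proof of Theorem \ref{thm:plane}} \label{sec:plane}

Let $n = 2$, so that $x_* = 1/3$. Given $p \in K$, choose linear coordinates in which $p = (1,0,0)$ and $g(p) = 3\,\mathrm{Id}$. The section of $K$ on which the first coordinate equals $1$ is a bounded convex domain in Euclidean $\mathbb R^2$. We call it the \emph{normal form} of $\Omega$ at $p$. It is unique up to orthogonal maps. By (C), its polar is the normal form of the dual domain at $-F'(p)$.

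For a chord through $p$ we have $f + \dot f/(1-x) \in \mathbb Ru_1$ and $f - \dot f/(1+x) \in \mathbb Ru_2$. In the normal form, the end-points of the chord therefore lie at the distances
\begin{equation} \label{endpoints}
\frac{y}{1-x} \qquad \text{and} \qquad \frac{y}{1+x}
\end{equation}
from the origin.

Let $(x_\square(t),y_\square(t))$ be the pair $(x,y)$ along a diagonal of the square, with $t = 0$ at the centre. By symmetry $x_\square$ is odd and $y_\square$ is even.

\begin{lemma} \label{lem:square}
We have $y_\square(0) = 2^{1/4}$, the function $y_\square$ is nonincreasing for $t \geq 0$, and $(x_\square,y_\square) \to (1/3,\sqrt{8/9})$ as $t \to +\infty$.
\end{lemma}

\begin{proof}
\emph{Value at the centre:} By symmetry, the normal form at the centre is a Euclidean square centred at $0$, of some circumradius $r$. Its polar has circumradius $\sqrt2/r$ and is also the normal form of a square at its centre. Thus $r = \sqrt2/r$, and $y_\square(0) = r = 2^{1/4}$ by \eqref{endpoints}.

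\medskip

\emph{Limit at the vertex:} The diagonal is the fixed set of a reflection and hence a Blaschke geodesic. Let $s$ be signed Blaschke arc length from the centre, and denote $d/ds$ by a prime. Then
\[ f'' = f + \tau f', \]
where the odd function $\tau(s)$ is the value of the Pick form on $f'$.

Write the cone as $\{p_2,p_3 > 0,\ 2p_1 > |p_2 - p_3|\}$, with diagonal $(e^t,e^{-t},e^{-t})$. As $t \to +\infty$, its images under $\diag(e^{-t},e^t,e^t)$ converge to the positive orthant. There the line in question lifts to $(e^{\sqrt2s},e^{-s/\sqrt2},e^{-s/\sqrt2})$. By (D) we obtain $x_\square \to 1/3$, $y_\square \to \sqrt{8/9}$ and $\tau \to 1/\sqrt2$.

\medskip

\emph{Behaviour of $\tau$:} By Dumas and Wolf \cite[Theorems A and B]{DW}, the affine sphere over a quadrilateral is conformal to $\mathbb C$, its Pick form is the real part of a multiple of $\zeta\,d\zeta^3$, and this differential determines the Blaschke metric uniquely. The metric is therefore rotationally symmetric, of the form $ds^2 + \varrho(s)^2d\vartheta^2$. The point $\zeta = 0$ is fixed by all symmetries, so it is the centre.

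By the reflection symmetry, $|\tau|$ is the modulus of the cubic differential. Hence for $s > 0$ the function $\tau$ is a positive multiple of $|\zeta|^4\varrho^{-3}$, where $(\log|\zeta|)' = 1/\varrho$. The Gauss curvature equals $2\tau^2 - 1$ and is nonpositive by (B). Thus for $s > 0$
\[ \frac{\tau'}{\tau} = \frac{4 - 3\varrho'}{\varrho}, \qquad \varrho'' = (1 - 2\tau^2)\varrho \geq 0, \qquad \varrho' \geq 1. \]
If $\varrho' > 4/3$ somewhere, then $\tau$ is strictly decreasing from there on, which contradicts $\tau \leq 1/\sqrt2 = \lim\tau$. Hence $\tau' \geq 0$, and
\[ \tau'' = \frac{4\tau'(1 - \varrho')}{\varrho} - \frac{3\tau\varrho''}{\varrho} \leq 0. \]
It follows that the even function $V = 1 + \tau^2/4 - \tau'/2$ is nondecreasing in $|s|$.

\medskip

\emph{Monotonicity:} Define
\[ m_+ = \frac{1+x_\square}{y_\square} - \frac\tau2, \qquad m_- = \frac{1-x_\square}{y_\square} + \frac\tau2. \]
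The quotients $(x_\square \pm 1)/y_\square$ are the logarithmic derivatives of the coefficients of $u_1,u_2$ in $f$. These coefficients solve the same linear equation as $f$. Therefore
\[ m_+' = V - m_+^2, \qquad m_-' = m_-^2 - V. \]
By Lemma \ref{lem:state} and $|\tau| \leq 1/\sqrt2$, both functions are bounded and at least $1/(2\sqrt2)$.

Fix $s \geq 0$ and put $\psi(\sigma) = m_-(s+\sigma) - m_+(s-\sigma)$ for $\sigma \geq 0$. Since $V(s+\sigma) \geq V(s-\sigma)$, we have
\[ \frac{d\psi}{d\sigma} \leq \left(m_-(s+\sigma) + m_+(s-\sigma)\right)\psi. \]
If $\psi(0)$ were negative, then $\psi$ would be unbounded. So $m_-(s) \geq m_+(s)$, and $(2/y_\square)' = m_-^2 - m_+^2 \geq 0$ for $s \geq 0$.
\end{proof}

\begin{lemma} \label{lem:nodal}
Suppose that $x = x_\square(t)$ at a point of a chord of $\Omega \subset \mathbb RP^2$. Then $y \leq y_\square(t)$ at this point, and equality implies that $\Omega$ is a quadrilateral.
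\end{lemma}

\begin{proof}
Suppose $y \geq y_\square(t)$. Identify $\Omega$ with its normal form at the given point, and let $\tilde\Omega$ be the normal form of the square at the point $t$ of its diagonal. Rotate so that the oriented chord and the oriented diagonal point in the same direction. By \eqref{endpoints}, $\overline\Omega$ contains two opposite vertices of $\tilde\Omega$. We shall show that $\Omega = \tilde\Omega$, which also gives $y = y_\square(t)$.

Let $\Phi,\tilde\Phi$ be the restrictions of the two canonical barriers, and put $u = -e^{-\Phi/3}$, $\tilde u = -e^{-\tilde\Phi/3}$. These functions are convex, analytic and negative in their domains, and extend continuously by $0$ to the boundaries. By \eqref{chart} both solve $27\det u'' = u^{-4}$. They have the same 2-jet at $0$, because $\Phi'(0) = 0$, $\Phi''(0) = 3\,\mathrm{Id}$ and $e^{2\Phi(0)} = 27$, and likewise for $\tilde\Phi$.

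On $U = \Omega \cap \tilde\Omega$ the difference $w = u - \tilde u$ solves a linear elliptic equation
\[ a^{ij}w_{ij} = bw, \qquad b > 0, \]
where $(a^{ij})$ is the cofactor matrix of $\frac12(u'' + \tilde u'')$. So $w$ has no positive local maximum and no negative local minimum in $U$.

Suppose $w \not\equiv 0$. Since $(a^{ij}(0))$ is scalar, the lowest term of the Taylor series of $w$ at $0$ is a harmonic polynomial, and its degree is at least $3$. Hence there are six short segments issuing from $0$ on which $w$ is alternately positive and negative.

Every component of $\{w > 0\} \cap \overline U$ contains a point where $w$ is maximal on it. This point lies on $\partial U$, and hence in $\partial\Omega \cap \tilde\Omega$. The latter set is homeomorphic to $\partial\tilde\Omega\setminus\overline\Omega$ by radial projection. On each side of $\tilde\Omega$, the convex set $\overline\Omega$ cuts out a closed segment containing one of the two distinguished vertices. So $\partial\tilde\Omega\setminus\overline\Omega$ has at most two components, one for each remaining vertex. Consequently $\{w > 0\} \cap \overline U$ has at most two components.

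Two of the three positive segments can thus be joined by a path in $\{w > 0\} \cap \overline U$. We obtain a Jordan curve in $\overline U$ which passes through $0$ along these two segments and on which $w \geq 0$. It encloses the initial part of a negative segment, and its interior lies in $U$ by convexity. Then $w$ has a negative local minimum in $U$, a contradiction.

Hence $w \equiv 0$ on $U$. It follows that $\partial U \subset \partial\Omega \cap \partial\tilde\Omega$, and so $\Omega = \tilde\Omega$.
\end{proof}

We can now prove Theorem \ref{thm:plane}. By Lemma \ref{lem:square}, every $x \in (-1/3,1/3)$ is a value of $x_\square$. For $|x| = 1/3$, Lemma \ref{lem:state} gives $y \leq \sqrt{8/9} < 1$. Lemmas \ref{lem:square} and \ref{lem:nodal} therefore show that $y \leq 2^{1/4}$, with equality only on quadrilaterals. Equality holds at the centre of the square, and all convex quadrilaterals are projectively equivalent. Thus $C_2 = 2^{1/4}$. The lower bound $\sqrt{2/3}$ is the case $n = 2$ of Theorem \ref{thm:geodesic}.

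Finally, let $0 < T \leq d_0$, and put $\lambda = y_\square(T/2)$ and $\xi = x_\square(T/2)$. Then $2\lambda \geq 2^{1/4} + 2^{-1/4} > 2$. By \eqref{chord}, $x_\square$ is strictly increasing on $[-T/2,T/2]$. So on this interval $y_\square = \bar y(x_\square)$ for a continuous function $\bar y: [-\xi,\xi] \to [\lambda,2^{1/4}]$. Define
\[ \beta = \frac{\bar y - \lambda}{\bar y^2 + x^2 - 1} \quad \text{for } |x| \leq \xi, \qquad \beta = 0 \quad \text{otherwise}. \]

For $|x| > \xi$, either $|x| = 1/3$ or $x = x_\square(t)$ with $|t| > T/2$. In both cases $y \leq \lambda$. For $|x| \leq \xi$ we have $y \leq \bar y$ by Lemma \ref{lem:nodal}, and the bracket in \eqref{calibration} equals $(y - \bar y)(1 - \beta(y + \bar y))$. This is nonpositive, because $\bar y + \bar y^{-1} \leq 2\lambda$ implies $2\beta\bar y \leq 1$. Hence
\[ l^B \leq \lambda T + \int_{-\xi}^{\xi}\beta(x)\,dx. \]
The centred segment of the diagonal gives equality, so the right-hand side is $\int_{-T/2}^{T/2}y_\square\,dt$. That segment is a geodesic in a complete simply connected surface of nonpositive curvature, and so its length equals $d^B$. This proves Theorem \ref{thm:plane}.

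\end{document}
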